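\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\h}{\mathscr H}
\newcommand{\dg}{\mathfrak D}
\newcommand{\ri}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Perturbed dissipative operators and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov and Peller proved that for maximal dissipative operators $L$ and $M$ with bounded difference and for $f$ in the analytic Besov class $(B^1_{\infty1}(\R))_+$, the operator $f(L)-f(M)$ is the double operator integral of the divided difference of $f$. Consequently, such functions are operator Lipschitz, and analytic H\"older functions are operator H\"older. We give a short proof, which consists of Cauchy's formula on a line below the real axis, the resolvent identity, and the Cauchy--Schwarz inequality. The self-adjoint case is not assumed. The same argument yields their formulae for higher order differences, operator derivatives, and quasicommutators.
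\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}
\label{intr}

Since the work of Farforovskaya \cite{F} it has been known that the inequality
$$
\|f(A)-f(B)\|\le\const\|A-B\|
$$
for self-adjoint $A$ and $B$ demands more of $f$ than the Lipschitz condition. Peller \cite{Pe1}, \cite{Pe2} showed that membership in the Besov class $B^1_{\infty1}(\R)$ is enough. In the H\"older scale nothing extra is needed: by a theorem of Aleksandrov and Peller \cite{AP1}, each H\"older function of order $\alpha\in(0,1)$ is operator H\"older of that order.

In \cite{AP2} Aleksandrov and Peller carried these results over to maximal dissipative operators. Their main theorem (Theorems 5.1 and 5.11 of \cite{AP2}) says that for $f\in(B^1_{\infty1}(\R))_+$,
$$
f(L)-f(M)=\iint\frac{f(x)-f(y)}{x-y}\,d\E_L(x)\,(L-M)\,d\E_M(y),
$$
and that the norm of this operator is at most $\const\|f\|_{B^1_{\infty1}}\|L-M\|$. Here $\E_L$ and $\E_M$ are the semi-spectral measures of $L$ and $M$.

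We know of three proofs. Each has two separate parts: a bound for the double operator integral, and its identification with $f(L)-f(M)$. The proof in \cite{AP2} takes the bound from a tensor decomposition found in \cite{Pe3}, whose factors are estimated with the help of P\'olya's theorem. The identification then goes through Duhamel's formula for the semigroups $e^{\ri tL}$ and $e^{\ri tM}$. The proofs in \cite{AP4} and \cite[\S\,6]{AP5} apply to the larger class of all analytic operator Lipschitz functions. The first starts from a structure theorem that places the divided difference in a Haagerup tensor product of spaces of analytic functions. The second starts from the fact that the divided difference is a Schur multiplier, and applies the calculus of double operator integrals to bounded transforms of $L$ and $M$. To reach Besov functions, both need Peller's self-adjoint theorem or a substitute, such as the sampling expansion in \cite[\S\,7]{AP5}.

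In this paper one formula does both jobs. If $g$ is bounded and analytic for $\im z\ge-h$, consider
\begin{equation}
\label{key}
\frac1{2\pi\ri}\int_{\im\lambda=-h}g(\lambda)\,(\lambda I-L)^{-1}Q\,(\lambda I-M)^{-1}\,d\lambda.
\end{equation}
By the Cauchy--Schwarz inequality, its norm is at most $(2h)^{-1}\|Q\|\sup|g|$. By Cauchy's formula, it is the double operator integral of the divided difference of $g$. By the resolvent identity, it equals $g(L)-g(M)$ when $Q=L-M$. It remains to apply this to the $n$th Littlewood--Paley piece of $f$, with $h=2^{-n-1}$, and to sum over $n$. We need no semigroups, no tensor product theorems, and nothing about double operator integrals beyond their definition.

The ingredients have their own history. Sufficient conditions for operator Lipschitzness in terms of Cauchy type integrals go back to Arazy, Barton, and Friedman \cite{ABF} and were developed by Aleksandrov. The condition in \cite[\S\,3.8]{AP3}, which concerns normal operators, is the closest relative of our estimate of \eqref{key}. The square integrability of the resolvent along a line (Lemma \ref{sq}) is well known. It lies behind the generation theorem of Gomilko \cite{G} and Shi and Feng \cite{SF}, and it is combined with reproducing formulae in \cite{BHM} and \cite{BGT} to estimate functions of a single generator. The dyadic summations are those of \cite{Pe2} and \cite{AP1}. Our contribution is the observation that \eqref{key}, applied directly to $L$ and $M$, makes the rest of the machinery unnecessary. We do not reprove the extension in \cite{AP4}, nor the Schatten--von Neumann estimates of \cite{AP2}.

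Definitions are collected in \S\,\ref{fs} and \S\,\ref{dis}. The main theorem is proved in \S\,\ref{OL}.

In \S\,\ref{Hol} we deduce the H\"older estimate, with the factor $(1-\alpha)^{-1}$ of \cite{AP2}, and its version for an arbitrary modulus of continuity.

Higher order differences and derivatives are treated together in \S\,\ref{high}, and quasicommutators in \S\,\ref{qc}.

\section{\bf Function spaces}
\label{fs}

{\bf 2.1. Functions of exponential type.}
Let $(\F f)(t)=\int f(x)e^{-\ri xt}\,dx$. By the {\it spectrum} of a tempered distribution $f$ we mean the support of $\F f$. If $Y$ is a space of functions on $\R$, then $Y_+$ consists of its elements with spectrum in $[0,\infty)$. Recall that $(L^\infty)_+$ is, isometrically, the Hardy class $H^\infty$ of the upper half-plane.

A bounded function $g$ with spectrum in $[0,\sigma]$ is entire. We have $|g(z)|\le\|g\|_{L^\infty}$ in the upper half-plane and, by symmetry, $|e^{-\ri\sigma z}g(z)|\le\|g\|_{L^\infty}$ in the lower one. Therefore
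\begin{equation}
\label{exp}
|g(z)|\le e\,\|g\|_{L^\infty},\qquad \im z\ge-1/\sigma.
\end{equation}

\medskip

{\bf 2.2. Besov classes.}
Fix an even $C^\infty$ function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $n\in\Z$, define $V_n$ by $(\F V_n)(t)=\chi(t/2^n)$ and put
$$
f_n\df f*V_n-f*V_{n-1}.
$$
If the spectrum of $f$ lies in $[0,\infty)$, then that of $f*V_n$ lies in $[0,2^{n+1}]$ and that of $f_n$ lies in $[2^{n-1},2^{n+1}]$. For a positive integer $m$, the homogeneous Besov class $B^m_{\infty1}(\R)$ is defined by the conditions
$$
\|f\|_{B^m_{\infty1}}\df\sum_{n\in\Z}2^{nm}\|f_n\|_{L^\infty}<\infty
\qquad\mbox{and}\qquad f^{(m)}=\sum_{n\in\Z}f_n^{(m)}.
$$
The last series converges uniformly, by Bernstein's inequality.

Let $\dg^mf$ denote the $m$th divided difference of $f$, a function on $\R^{m+1}$. Thus $(\dg f)(x,y)=(f(x)-f(y))/(x-y)$ and $(\dg f)(x,x)=f'(x)$. Since $|\dg^mg|\le\|g^{(m)}\|_{L^\infty}/m!$ for every $g\in C^m$, we have
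\begin{equation}
\label{unif}
\dg^mf=\sum_{n\in\Z}\dg^mf_n\quad\mbox{uniformly on }\R^{m+1},\qquad f\in B^m_{\infty1}(\R).
\end{equation}

\medskip

{\bf 2.3. Moduli of continuity.}
Let $\omega$ be a modulus of continuity, that is, a continuous nondecreasing subadditive function on $[0,\infty)$ that vanishes at $0$ and nowhere else. The space $\Lambda_\omega(\R)$ is defined by the seminorm
$$
\|f\|_{\Lambda_\omega}\df\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}.
$$
The choice $\omega(t)=t^\alpha$, $0<\alpha<1$, gives the H\"older class $\Lambda_\alpha(\R)$. We have
$$
f(x)-(f*V_n)(x)=\int_\R\big(f(x)-f(x-2^{-n}t)\big)V_0(t)\,dt
$$
and $\omega(2^{-n}|t|)\le(1+|t|)\,\omega(2^{-n})$. Hence
\begin{equation}
\label{jack}
\|f-f*V_n\|_{L^\infty}+\|f_n\|_{L^\infty}\le c_0\,\omega(2^{-n})\|f\|_{\Lambda_\omega},\qquad n\in\Z,
\end{equation}
where $c_0$ depends only on $\chi$.

\section{\bf Dissipative operators and operator integrals}
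\label{dis}

{\bf 3.1. Dissipative operators.}
A densely defined operator $L$ in a Hilbert space $\h$ is {\it dissipative} if $\im(Lu,u)\ge0$ on its domain. It is {\it maximal dissipative} if, in addition, no proper extension of it is dissipative. In that case the resolvent $R_L(\lambda)\df(\lambda I-L)^{-1}$ exists for $\im\lambda<0$. By the Sz.-Nagy dilation theorem (see \cite{SNF}), there is a self-adjoint operator $A$ in a Hilbert space containing $\h$ such that
\begin{equation}
\label{dil}
R_L(\lambda)=P_\h(\lambda I-A)^{-1}\big|\h=\int_\R\frac{d\E_L(x)}{\lambda-x},\qquad\im\lambda<0.
\end{equation}
Here $P_\h$ is the orthogonal projection onto $\h$, and the {\it semi-spectral measure} $\E_L\df P_\h E_A|\h$ is the compression of the spectral measure $E_A$ of $A$. For a function $f\in H^\infty$ that is continuous on $\R$, one puts
$$
f(L)\df P_\h f(A)\big|\h=\int_\R f\,d\E_L.
$$
In particular, $\|f(L)\|\le\|f\|_{L^\infty}$. The phrase ``$L-M$ is bounded'' means that $L=M+Q$ for a bounded operator $Q$, which is then denoted by $L-M$.

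\medskip

{\bf 3.2. Double operator integrals.}
Call a bounded linear map $T$ on the algebra of bounded operators on $\h$ {\it normal} if the functional $Q\mapsto(T(Q)u,v)$ is weak-$*$ continuous for all $u,v\in\h$. The weak-$*$ continuous functionals form a Banach space, namely the trace class. So a norm limit of normal maps is normal. For the same reason, a functional of the form
\begin{equation}
\label{norm}
Q\mapsto\int\big(Q\xi(s),\eta(s)\big)\,d\mu(s),\qquad\int\|\xi(s)\|\,\|\eta(s)\|\,d\mu(s)<\infty,
\end{equation}
with strongly measurable $\xi$ and $\eta$, is weak-$*$ continuous.

Let $\Phi$ be a bounded Borel function on $\R^2$. The double operator integral
$$
T(Q)=\iint\Phi(x,y)\,d\E_L(x)\,Q\,d\E_M(y)
$$
is the normal map $T$ that acts on the rank one operators $Q=(\cdot,b)a$ by
\begin{equation}
\label{doi}
(T(Q)u,v)=\iint\Phi(x,y)\,d(\E_L(x)a,v)\,d(\E_M(y)u,b).
\end{equation}
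There is at most one such map, because the finite rank operators are weak-$*$ dense. Its existence is part of what we have to prove.

This is the usual definition by duality with the trace class (cf. \cite{BS}). In \cite{AP2} the integral is computed from an {\it integral projective representation}
$$
\Phi(x,y)=\int\varphi_s(x)\psi_s(y)\,d\mu(s),\qquad\int\|\varphi_s\|_{L^\infty}\|\psi_s\|_{L^\infty}\,d\mu(s)<\infty,
$$
as $\int\big(\int\varphi_s\,d\E_L\big)Q\big(\int\psi_s\,d\E_M\big)\,d\mu(s)$. That map is normal by \eqref{norm} and satisfies \eqref{doi} by Fubini's theorem, so it is the same integral.

\section{\bf Operator Lipschitz functions}
\label{OL}

In this section we prove the main theorem. Functions in homogeneous Besov and H\"older classes may be unbounded, so we follow \cite{AP2} and put
\begin{equation}
\label{def}
f(L)-f(M)\df\sum_{n\in\Z}\big(f_n(L)-f_n(M)\big).
\end{equation}
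The remark at the end of the section shows that for bounded $f$ this is the ordinary difference.

\begin{thm}
\label{main}
Suppose that $L$ and $M$ are maximal dissipative, $L-M$ is bounded, and $f\in(B^1_{\infty1}(\R))_+$. Then the series \eqref{def} converges absolutely in the norm,
\begin{equation}
\label{BSF}
f(L)-f(M)=\iint(\dg f)(x,y)\,d\E_L(x)\,(L-M)\,d\E_M(y),
\end{equation}
and
$$
\|f(L)-f(M)\|\le e\,\|f\|_{B^1_{\infty1}}\|L-M\|.
$$
\end{thm}

For $h>0$, let $\Pi_h=\{z:\im z\ge-h\}$, and let $\Gamma_h$ be its boundary line, oriented from left to right.

\begin{lem}
\label{sq}
If $L$ is maximal dissipative and $u\in\h$, then
$$
\int_{\Gamma_h}\|R_L(\lambda)u\|^2\,|d\lambda|\le\frac\pi h\|u\|^2
\quad\mbox{and}\quad
\int_{\Gamma_h}\|R_L(\lambda)^*u\|^2\,|d\lambda|\le\frac\pi h\|u\|^2.
$$
\end{lem}

\Pf By \eqref{dil}, both integrands are at most $\int_\R|\lambda-x|^{-2}\,d(E_A(x)u,u)$, while $\int_{\Gamma_h}|\lambda-x|^{-2}\,|d\lambda|=\pi/h$ for every real $x$. $\bl$

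\begin{lem}
\label{cauchy}
Let $L$ and $M$ be maximal dissipative, and let $g$ be bounded on $\Pi_h$ and analytic in a neighbourhood of $\Pi_h$. Then the weak integral
$$
T_g(Q)\df\frac1{2\pi\ri}\int_{\Gamma_h}g(\lambda)R_L(\lambda)\,Q\,R_M(\lambda)\,d\lambda
$$
exists for every bounded operator $Q$, and

{\rm(a)} $\|T_g(Q)\|\le(2h)^{-1}\|Q\|\sup_{\Pi_h}|g|$;

{\rm(b)} $T_g(Q)=\iint(\dg g)(x,y)\,d\E_L(x)\,Q\,d\E_M(y)$;

{\rm(c)} $T_g(L-M)=g(L)-g(M)$ if $L-M$ is bounded.
\end{lem}

\Pf (a) By Lemma \ref{sq} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{CS}
\int_{\Gamma_h}\|R_M(\lambda)u\|\,\|R_L(\lambda)^*v\|\,|d\lambda|\le\frac\pi h\|u\|\,\|v\|.
\end{equation}
So the integral defining $(T_g(Q)u,v)$ converges absolutely, and (a) holds.

(b) The map $T_g$ is normal by \eqref{norm} and \eqref{CS}. For real $x$ and $y$, the residue theorem gives
$$
(\dg g)(x,y)=\frac1{2\pi\ri}\int_{\Gamma_h}\frac{g(\lambda)\,d\lambda}{(\lambda-x)(\lambda-y)},
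$$
since the integrand is $O(|\lambda|^{-2})$ at infinity in $\Pi_h$. Its $L^1(\Gamma_h)$ norm is at most $\pi h^{-1}\sup|g|$. We may therefore integrate against $d(\E_L(x)a,v)\,d(\E_M(y)u,b)$ and change the order of integration. By \eqref{dil}, the result is \eqref{doi} with $\Phi=\dg g$ and $T=T_g$.

(c) Assume first that $g(z)=O(|z|^{-2})$ at infinity in $\Pi_h$. Integrating Cauchy's formula for $g(x)$ against $d\E_L(x)$, we get
$$
g(L)=\frac1{2\pi\ri}\int_{\Gamma_h}g(\lambda)R_L(\lambda)\,d\lambda,
$$
and likewise for $M$. So (c) follows from the resolvent identity
\begin{equation}
\label{res}
R_L(\lambda)-R_M(\lambda)=R_L(\lambda)(L-M)R_M(\lambda).
\end{equation}
For general $g$, apply this to $g(z)(1-\ri z/k)^{-2}$ with $k\ge2h$. On $\Pi_h$ these functions are dominated by $4|g|$, and they tend to $g$ pointwise as $k\to\infty$. By \eqref{CS} and dominated convergence, both sides of (c) pass to the limit in the weak operator topology. $\bl$

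\begin{cor}
\label{bern}
Let $L$ and $M$ be as in Theorem \ref{main}. If $g$ is bounded and has spectrum in $[0,\sigma]$, then
$$
\|g(L)-g(M)\|\le\frac e2\,\sigma\|g\|_{L^\infty}\|L-M\|.
$$
\end{cor}

\Pf Take $h=1/\sigma$ and use \eqref{exp}. $\bl$

\medskip

The constant in \cite[Lemma 5.9]{AP2} is $8$. The best constant is $1$, by \cite{AP4} and the sharp self-adjoint inequality (see \cite{AP3}).

\medskip

{\bf Proof of Theorem \ref{main}.}
Apply Lemma \ref{cauchy} to $f_n$ with $h=2^{-n-1}$. By (a) and \eqref{exp}, $\|T_{f_n}\|\le e\,2^n\|f_n\|_{L^\infty}$. Hence the series $\sum_nT_{f_n}$ converges absolutely to a normal map $T$ with $\|T\|\le e\|f\|_{B^1_{\infty1}}$. By (b) and \eqref{unif}, $T$ satisfies \eqref{doi} with $\Phi=\dg f$. By (c), $T(L-M)$ is the sum of the series \eqref{def}. $\bl$

\medskip

{\bf Remark.}
Let $f\in H^\infty$ be uniformly continuous on $\R$. Then
$$
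\sum_{-N<n\le N}f_n=f*V_N-f*V_{-N}.
$$
As $N\to\infty$, the functions $f*V_N$ tend to $f$ uniformly, while Corollary \ref{bern} gives
$$
\|(f*V_{-N})(L)-(f*V_{-N})(M)\|\le\const2^{-N}\|f\|_{L^\infty}\|L-M\|\to0.
$$
Thus \eqref{def} agrees with the functional calculus of \S\,3.1.

\section{\bf H\"older classes and moduli of continuity}
\label{Hol}

In this section we deduce Theorems 7.1 and 7.2 of \cite{AP2} from Corollary \ref{bern}. The splitting into low and high frequencies is that of \cite{AP1}. Put
$$
\omega_*(\delta)\df\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt,\quad\delta>0,\qquad\omega_*(0)\df0,
$$
and note that $\omega\le\omega_*$.

\begin{thm}
\label{hol}
Let $L$ and $M$ be as in Theorem \ref{main}, let $\omega_*$ be finite, and let $f\in(\Lambda_\omega(\R))_+$. Then the series \eqref{def} converges in the norm and
$$
\|f(L)-f(M)\|\le c\,\|f\|_{\Lambda_\omega}\,\omega_*(\|L-M\|).
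$$
If $0<\alpha<1$ and $f\in(\Lambda_\alpha(\R))_+$, then it converges absolutely and
$$
\|f(L)-f(M)\|\le c\,(1-\alpha)^{-1}\|f\|_{\Lambda_\alpha}\|L-M\|^\alpha.
$$
The constant $c$ does not depend on $\omega$, $\alpha$, $f$, $L$, or $M$.
\end{thm}

\Pf We may assume that $\|f\|_{\Lambda_\omega}\le1$ and $\delta\df\|L-M\|>0$. Choose $N\in\Z$ with $\delta\le2^{-N}<2\delta$. We have $2^n\omega(2^{-n})\le2\int_{2^{-n}}^{2^{1-n}}\omega(t)t^{-2}\,dt$, so Corollary \ref{bern} and \eqref{jack} give
$$
\sum_{n\le N}\|f_n(L)-f_n(M)\|\le ec_0\,\delta\sum_{n\le N}2^n\omega(2^{-n})\le2ec_0\,\omega_*(\delta).
$$
By \eqref{jack}, the series $\sum_{n>N}f_n$ converges uniformly to $r\df f-f*V_N$. Thus the rest of \eqref{def} converges to $r(L)-r(M)$, and
$$
\|r(L)-r(M)\|\le2\|r\|_{L^\infty}\le2c_0\,\omega(2\delta)\le4c_0\,\omega_*(\delta).
$$
Finally, if $\omega(t)=t^\alpha$, then $\omega_*(\delta)=(1-\alpha)^{-1}\delta^\alpha$ and $\sum_{n>N}\|f_n\|_{L^\infty}<\infty$. $\bl$

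\section{\bf Higher order differences and operator derivatives}
\label{high}

In this section we put more resolvents into \eqref{key}. This gives Theorems 5.12, 8.1, 8.2, and 9.1 of \cite{AP2} at once.

The multiple operator integral of a bounded Borel function $\Phi$ on $\R^{m+1}$ with respect to semi-spectral measures $\E_0,\dots,\E_m$ is the bounded $m$-linear map $T$, normal in each variable, such that
\begin{equation}
\label{moi}
\big(T(Q_1,\dots,Q_m)a_{m+1},b_0\big)=\int_{\R^{m+1}}\Phi\,\prod_{j=0}^md\big(\E_j(x_j)a_{j+1},b_j\big)
\end{equation}
whenever $Q_j=(\cdot,b_j)a_j$, $1\le j\le m$. The arguments of \S\,3.2, applied to one variable at a time, show that $T$ is unique and that it agrees with the integral computed from an integral projective representation, as in \cite{Pe3} and \cite{AP2}.

Let $L$ and $M$ be as in Theorem \ref{main}. Put $K=M-L$ and $L_t=L+tK$ for $0\le t\le1$. The operator $L_t=(1-t)L+tM$ is dissipative. It is maximal because, by the Neumann series, $L_t+\ri\kappa I$ is invertible for $\kappa>\|K\|$. We write $R_t=R_{L_t}$ and
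$$
J_f(t_0,\dots,t_m)\df\int\!\cdots\!\int(\dg^mf)(x_0,\dots,x_m)\,d\E_{L_{t_0}}(x_0)\,K\cdots K\,d\E_{L_{t_m}}(x_m).
$$

\begin{thm}
\label{higher}
Let $m\ge1$ and $f\in(B^m_{\infty1}(\R))_+$. Then $J_f(t_0,\dots,t_m)$ exists, its norm is at most $2^{m-1}e\,\|f\|_{B^m_{\infty1}}\|K\|^m$, and
\begin{align}
\label{fd}
\sum_{j=0}^m(-1)^{m-j}\binom mjf(L_{j/m})&=\frac{m!}{m^m}\,J_f\Big(0,\frac1m,\frac2m,\dots,1\Big),\\
\label{der}
\frac{d^m}{dt^m}f(L_t)&=m!\,J_f(\underbrace{t,\dots,t}_{m+1}).
\end{align}
\end{thm}

As in \cite{AP2}, the left-hand sides stand for the sums over $n$ of the same expressions for $f_n$, with derivatives taken in the norm. The proof shows that these series converge absolutely, and uniformly in $t$. In particular, for $m=1$ the function $t\mapsto f(L_t)-f(L)$ is differentiable in the norm in the ordinary sense.

\medskip

\Pf Let $g=f_n$ and $h=2^{-n-1}$. For $k\ge1$, consider the map
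$$
(Q_1,\dots,Q_k)\mapsto\frac1{2\pi\ri}\int_{\Gamma_h}g(\lambda)R_{t_0}(\lambda)Q_1R_{t_1}(\lambda)\cdots Q_kR_{t_k}(\lambda)\,d\lambda.
$$
Estimate the inner resolvents by $1/h$ and the two outer ones by \eqref{CS}. We see that the map has norm at most $\frac e2h^{-k}\|g\|_{L^\infty}$ and, by \eqref{norm}, is normal in each variable. It satisfies \eqref{moi} with $\Phi=\dg^kg$, by Fubini's theorem and the residue formula
\begin{equation}
\label{herm}
(\dg^kg)(x_0,\dots,x_k)=\frac1{2\pi\ri}\int_{\Gamma_h}\frac{g(\lambda)\,d\lambda}{(\lambda-x_0)\cdots(\lambda-x_k)}.
\end{equation}
Take $k=m$ and sum over $n$. By \eqref{unif}, $J_f$ exists, equals $\sum_nJ_{f_n}$, and obeys the stated bound. It remains to prove \eqref{fd} and \eqref{der} for $g$.

Put $J_g(t)=g(L_t)$. For any number of arguments,
\begin{equation}
\label{rec}
J_g(\dots,t,\dots)-J_g(\dots,s,\dots)=(t-s)\,J_g(\dots,t,s,\dots).
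\end{equation}
For one argument this is Lemma \ref{cauchy}. For more it is the identity $R_t-R_s=(t-s)R_tKR_s$ under the integral sign. By \eqref{rec}, at distinct points $J_g(t_0,\dots,t_m)$ is the $m$th divided difference of $t\mapsto g(L_t)$. For equally spaced points this is \eqref{fd}.

Since each $J_g$ is bounded, \eqref{rec} also shows that each $J_g$ is norm continuous. Changing the arguments from $t$ to $s$ one at a time, dividing by $t-s$, and letting $s\to t$, we obtain
$$
\frac d{dt}J_g(\underbrace{t,\dots,t}_k)=k\,J_g(\underbrace{t,\dots,t}_{k+1}).
$$
Now \eqref{der} follows by induction. $\bl$

\medskip

{\bf Remark.}
We have not needed the fact, proved in \cite{Pe2} and \cite{Pe3}, that $\dg^mf$ has an integral projective representation for $f\in(B^m_{\infty1}(\R))_+$. It too can be read off from \eqref{herm}. Let $g=f_n$ and $h=2^{-n-1}$. Fix $\theta\in C_c^\infty(\R)$ with $\theta(t)=1/(\ri t)$ near $[\frac14,1]$, and define $G$ by $\F G=h\,\theta(h\,\cdot)\F g$. Then $G'=g$ and $\|G\|_{L^\infty}\le\const h\|g\|_{L^\infty}$. Write \eqref{herm} for $G$ and apply $\sum_j\partial/\partial x_j$. The left-hand side becomes $\dg^mg$. In the $j$th term on the right, substitute $(\lambda-x_l)^{-1}=\ri\int_0^\infty e^{\ri s_l(x_l-\lambda)}\,ds_l$ for all $l\ne j$. That term becomes
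$$
\int_{(0,\infty)^m}\varphi_{|s|}(x_j)\prod_{l\ne j}e^{\ri s_lx_l}\,ds,
\qquad
\varphi_\tau(x)\df\frac{\ri^{m-1}}{2\pi}\int_{\Gamma_h}\frac{G(\lambda)e^{-\ri\tau\lambda}}{(\lambda-x)^2}\,d\lambda,
$$
where $|s|=\sum_{l\ne j}s_l$. By \eqref{exp}, $|\varphi_\tau|\le\frac e{2h}e^{-h\tau}\|G\|_{L^\infty}$, and so
$$
\int_{(0,\infty)^m}\|\varphi_{|s|}\|_{L^\infty}\,ds\le\const h^{-m}\|g\|_{L^\infty}.
$$
These bounds are summable over $n$. Thus \eqref{BSF}, \eqref{fd}, and \eqref{der} hold word for word with the definitions of \cite{AP2}.

\section{\bf Quasicommutators}
\label{qc}

Let $L$ and $M$ be maximal dissipative; their difference need not be bounded. Let $X\ne0$ be a bounded operator that maps the domain of $M$ into the domain of $L$, and suppose that $LX-XM$ extends to a bounded operator $Q$. As in \cite[\S\,11]{AP2}, put
$$
f(L)X-Xf(M)\df\sum_{n\in\Z}\big(f_n(L)X-Xf_n(M)\big).
$$

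\begin{thm}
If $f\in(B^1_{\infty1}(\R))_+$, then
$$
f(L)X-Xf(M)=\iint(\dg f)(x,y)\,d\E_L(x)\,Q\,d\E_M(y),
$$
and the norm of this operator is at most $e\|f\|_{B^1_{\infty1}}\|Q\|$. If $\omega_*$ is finite and $f\in(\Lambda_\omega(\R))_+$, then
$$
\|f(L)X-Xf(M)\|\le c\,\|f\|_{\Lambda_\omega}\|X\|\,\omega_*\!\left(\frac{\|Q\|}{\|X\|}\right).
$$
\end{thm}

\Pf Replace \eqref{res} by the identity
$$
R_L(\lambda)X-XR_M(\lambda)=R_L(\lambda)\,Q\,R_M(\lambda).
$$
The proof of Lemma \ref{cauchy}(c) then gives $T_g(Q)=g(L)X-Xg(M)$. Summing over $g=f_n$, as in the proof of Theorem \ref{main}, we get the first assertion. For the second, normalize so that $\|X\|=1$. Then
$$
\|f_n(L)X-Xf_n(M)\|\le e\,2^n\|f_n\|_{L^\infty}\|Q\|
\quad\mbox{and}\quad
\|r(L)X-Xr(M)\|\le2\|r\|_{L^\infty}
$$
for $r=f-f*V_N$. These are the two estimates used in the proof of Theorem \ref{hol}, which now applies with $\delta=\|Q\|$. $\bl$

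\end{document}
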